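# A short proof that Coxeter groups with large exponents have full rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carette and Weidmann proved that a Coxeter group on $n$ standard generators cannot be generated by fewer than $n$ elements if all its exponents are at least $6\cdot 2^n$. We give a short elementary proof that uses neither small cancellation theory nor the word problem for Coxeter groups. It also lowers the bound to $4\cdot2^n$, and to $4n+3$ for odd exponents.

## 1. Introduction

Let $S$ be a set of cardinality $n\ge1$, and let
$$W=\langle\, S\mid s^2\ \ (s\in S),\quad (st)^{m_{st}}\ \ (s\ne t,\ m_{st}<\infty)\,\rangle$$
be a Coxeter group. The *rank* of $W$ is the least cardinality of a generating set.

Carette and Weidmann [2, Theorem 1] proved that $\operatorname{rank}W=n$ if $m_{st}\ge6\cdot2^n$ for all $s\ne t$. I know of no other proof of this theorem and no better general bound. An exponential bound is unavoidable: Weidmann found examples with all $m_{st}\ge2^{n-2}$ and rank less than $n$ (see [2, §3]).

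Other results, surveyed in [2, §1], treat exponents with a common prime divisor (Lustig–Moriah, Kaufmann–Zieschang), the case $n=3$ (Klimenko–Sakuma), and trees of dihedral groups (Weidmann). A result of Peterson and Thom gives $\operatorname{rank}W\ge n/2$ for large exponents.

We prove the following statement, which contains the theorem of Carette and Weidmann.

**Theorem.** *Suppose that every finite $m_{st}$ with $s\neq t$ either is at least $4\cdot2^n$ or has an odd divisor greater than $4n+2$. Then $\operatorname{rank}W=n$.*

**What is new.** The main contribution is the proof. The argument in [2] folds a graph representing a generating set. Whenever folding stops, it uses the solution of the word problem to find most of a relator and modifies the graph accordingly. Controlling this process requires tame marked decompositions, a seven-term complexity and a long case analysis.

We instead attach all the necessary relators at the start, as *faces*, so that the graph folds all the way to a single vertex. We maintain two numerical inequalities and an ordering in which each face has an edge not used by the earlier ones. One lemma on dihedral groups resolves every collision of faces (Lemma 2). One Euler characteristic count keeps the ordering available (Lemma 5). The only outside facts needed are the normal form in a free product and elementary properties of graphs and dihedral groups.

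**Credit.** Folding is due to Stallings [4]. Several ideas come from [2]: our flat faces correspond to their special paths, our $\delta$ to their first complexity, and Lemma 1 to their unfoldings. They also identified the repeated halving of special paths as the source of the exponential bound. The edge exchange in Lemma 1 is in the spirit of Arzhantseva and Ol'shanskii [1]. Collapsing free faces and then counting Euler characteristic is familiar from work of Wise and of Louder and Wilton; see [3]. No result of these papers is used below.

## 2. Graphs with faces

### Graphs

Let $U=\langle S\mid s^2\ (s\in S)\rangle$, a free product of $n$ groups of order two.

A *graph* is finite and undirected, may have loops and multiple edges, and has its edges labelled by elements of $S$. *Maps* of graphs send vertices to vertices and edges to edges, preserving labels and incidence. A loop contributes $2$ to the degree of its vertex.

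For a connected graph $\Theta$ put $b(\Theta)=|E\Theta|-|V\Theta|+1$. The closed walks at a vertex spell a subgroup $H(\Theta)\le U$, well defined up to conjugacy. We call $\Theta$ *generating* if $H(\Theta)=U$. If a generating graph maps to a connected graph, that graph is also generating.

For $T=\{s,t\}$ with $s\ne t$ and $m=m_{st}<\infty$, let
$$D_T=\langle s,t\mid s^2,t^2,(st)^m\rangle$$
be the dihedral group of order $2m$. For $K\le D_T$, the *Schreier graph* $\Sigma(K)$ has the cosets $Kg$ as vertices. For each $x\in T$ it has one edge labelled $x$ for each set $\{Kg,Kgx\}$, and this edge is a loop if $Kg=Kgx$.

Each vertex of $\Sigma(K)$ meets exactly one $s$-edge and one $t$-edge. If $K$ consists of rotations, $\Sigma(K)$ is a cycle. If $K$ contains a reflection, $\Sigma(K)$ is a path with a loop at each end.

### Faces and complexes

A *face of type $T$* in a graph $\Theta$ is a map $f\colon\Sigma(K)\to\Theta$, where $K\le D_T$ is one of the following:

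* the trivial group, in which case $f$ is *round*;
* a $2$-group containing a reflection, in which case $f$ is *flat*.

Define the *depth* $j(f)$ by $|K|=2^{j(f)+1}$. Round faces have depth $-1$, and flat faces have depth at least $0$. The *size* of $f$ is
$$|f|=|V\Sigma(K)|=m_{st}/2^{j(f)}.$$
When we speak of the edges of a face, or of unions of faces, we mean their images in $\Theta$.

A *complex* $Y$ consists of a connected graph, a finite family of faces in it, and a set of distinguished loops called *mirrors*. We require that each flat face send both loops of its domain to mirrors. Put
$$\delta(Y)=b(Y)-\#\{\text{faces}\},\qquad \varepsilon(Y)=b(Y)-\#\{\text{mirrors}\}+\sum_f j(f).$$
The number $\delta$ plays the role of the number of generators, and $\varepsilon$ will prevent the faces from becoming small.

Given an ordering of the faces, a *pivot* of a face $f$ is an edge of $Y$ that is not a mirror, has exactly one preimage under $f$, and lies in no earlier face. The ordering is *triangular* if every face has a pivot. A complex is *triangular* if it has a triangular ordering.

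### Detaching faces

The *track* of a flat face is the walk in $Y$ obtained by following the path in its domain from one loop to the other. The track of a round face is the closed walk obtained by going once around its domain from a chosen vertex.

A face is *detached* if its track is an arc, possibly closed, that contains no mirror, meets the rest of the graph only at its ends, and shares no edge with another face. If all faces are detached, every ordering is triangular.

**Lemma 1.** *Let $Y$ be a triangular complex. There is a complex $Y^*$ with the same face domains and the same $H$, $\delta$ and $\varepsilon$, all of whose faces are detached. Moreover,*
$$\varepsilon(Y)\ \ge\sum_{f\text{ flat}}j(f)\ \ge\ 0. \tag{1}$$

*Proof.* Treat the faces from last to first in a triangular ordering. Let $f$ be the current face, $e$ a pivot of $f$, and $P=P_1eP_2$ its track. Attach a new arc $P^*$ with the same ends and label as $P$, reroute $f$ along $P^*$, and delete $e$.

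No other face uses $e$. The earlier faces avoid it by definition, and the later ones now consist of new arcs and mirrors. The walk $P_1^{-1}P^*P_2^{-1}$ joins the ends of $e$ and spells the same element of $U$ as $e$. Conversely, $P$ spells the same element as $P^*$. So the graph stays connected, and $H$, $b$ and the set of mirrors are unchanged. This constructs $Y^*$.

Deleting the mirrors and the closed arcs of the round faces from $Y^*$ leaves a connected graph. Hence $b(Y)\ge\#\{\text{mirrors}\}+\#\{\text{round faces}\}$, which gives (1). ∎

### Complexes with two labels

Fix $T=\{s,t\}$ with $m=m_{st}<\infty$. A *model* is one of the following complexes. Its graph is $\Sigma(L)$ for a subgroup $L\le D_T$, and all its loops are mirrors.

| | $L$ | faces | $\delta$ | $\varepsilon$ |
|---|---|---|---|---|
| (a) | $D_T$ | none | $2$ | $0$ |
| (b) | the group of all rotations | none | $1$ | $1$ |
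| (c) | trivial | the identity map | $0$ | $0$ |
| (d) | proper, of order $2^{i+1}$, containing a reflection | the identity map | $1$ | $i$ |

Models are triangular. In (c) and (d) the subgroup $L$ is proper, so $\Sigma(L)$ has a non-loop edge, and this edge is a pivot.

**Lemma 2.** *Let $C$ be a triangular complex whose labels lie in $T$ and whose faces have size at least $3$. Then the graph of $C$ maps to the graph of a model $C'$ with $\delta(C')\le\delta(C)$ and $\varepsilon(C')\le\varepsilon(C)$.*

*Proof.* Let $K$ be the image of $H(C)$ in $D_T$. The graph of $C$ maps to $\Sigma(L)$ whenever $K\le L$: send a vertex to $Lg$, where $g$ is spelled by any walk from the base vertex to it. So it suffices to find a model with $K\le L$ that satisfies the two inequalities.

By (1) we have $\varepsilon(C)\ge0$, so model (a) works if $\delta(C)\ge2$. Assume that $\delta(C)\le1$.

The problem now involves only $K$, $\delta$ and $\varepsilon$. By Lemma 1 we may therefore assume that all faces are detached. We may also delete the round faces together with their closed arcs. These arcs spell $1$ in $D_T$, so the deletion changes none of $K$, $\delta$, $\varepsilon$.

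*Case 1: no face remains.* Then $b(C)=\delta(C)\le1$. If $C$ is a tree, then $K=1$ and (c) works. Otherwise $\delta(C)=1$ and $C$ has a unique cycle. If the cycle has odd length, $K$ is generated by a reflection, and (d) works with $i=0$. If it has even length, $K$ consists of rotations and $C$ has no loops. Then $\varepsilon(C)=1$ and (b) works.

*Case 2: some flat face remains.* Remove the interiors of all tracks, and let $C_1,\dots,C_p$ be the components of what is left. Each contains an end of a track, hence a mirror, so $b(C_h)\ge1$ for all $h$. Counting edges minus vertices gives
$$\delta(C)-1=\sum_{h=1}^p\bigl(b(C_h)-1\bigr).$$
Thus $\delta(C)=1$, and each $C_h$ is a tree with one mirror attached.

Tracks end only at mirrors, so we may prune these trees. Now $C$ is the union $A$ of the tracks, together with exactly one mirror at each vertex where a track ends. If $j$ is the largest depth of a face, then
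$$\varepsilon(C)\ge b(A)+j. \tag{2}$$

Let $\bar D=D_T/\langle(st)^{m/2^j}\rangle$. The kernel of $D_T\to\bar D$ has order $2^j$. The group $\bar D$ is dihedral of order at least $6$, because $m/2^j$ is the size of a face.

Suppose that the track of a face $f$ spells $w$ and runs from a mirror labelled $x$ to a mirror labelled $y$. Then $xwyw^{-1}=(st)^{\pm|f|}$. Since $m/2^j$ divides $|f|$, we get
$$wyw^{-1}=x\quad\text{in }\bar D.$$
The same relation then holds for every concatenation of tracks, reversed tracks and mirrors.

Take the base vertex at a mirror, labelled $x$ say. By this relation the image $\bar K$ of $K$ in $\bar D$ centralizes the reflection $x$. It also contains $x$, so it has order $2$ or $4$. If $A$ is a tree, then $K$ is generated by elements $wyw^{-1}$ as above, so $\bar K=\langle x\rangle$ has order $2$.

Hence $K$ is a proper subgroup of $D_T$ that contains a reflection and has order $2^{i+1}$, where $i\le j+1$, and $i\le j$ if $b(A)=0$. By (2) we have $i\le\varepsilon(C)$, so (d) works with $L=K$. ∎

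## 3. Admissible complexes

From now on assume the hypothesis of the Theorem. Call a complex $Y$ *admissible* if it is generating and triangular, and
$$\delta(Y)\le n-1,\qquad\varepsilon(Y)\le n-1.$$
We will show that admissible complexes do not exist. The hypothesis on the exponents enters only through the next lemma.

**Lemma 3.** *In an admissible complex every face has size at least $7$, and all faces but at most one have size greater than $4n+2$.*

*Proof.* By (1), every face has depth at most $n-1$, and all but at most one have depth at most $(n-1)/2$.

Let $f$ have type $\{s,t\}$. If $m_{st}$ has an odd divisor greater than $4n+2$, this divisor also divides $|f|$, so $|f|\ge4n+3\ge7$. Otherwise $|f|\ge2^{n+2-j(f)}\ge8$. If in addition $j(f)\le(n-1)/2$, then $|f|\ge2^{(n+5)/2}>4n+2$. The last inequality is $2^{n+3}>(2n+1)^2$, which holds for $n=1,2$ and then follows by induction. ∎

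A *collision* is a set $Z$ consisting of either

* one face that is not injective on vertices, or
* two faces of the same type that share a vertex.

A complex without collisions is *clean*. In a clean complex all faces are embeddings, and faces of the same type are disjoint. The *total size* of a complex is $\sum_f|f|$.

**Lemma 4.** *If an admissible complex $Y$ has a triangular ordering that begins with the faces of a collision $Z$, then there is an admissible complex of smaller total size.*

*Proof.* Let $C$ be the union of the faces in $Z$. Regard it as a complex whose faces are those of $Z$ and whose mirrors are the mirrors of $Y$ lying in $C$. It is triangular, so Lemmas 2 and 3 give a map $\varphi\colon C\to C'$ to a model.

Form $Y'$ by replacing the subgraph $C$ with $C'$, reattaching the other edges by means of $\varphi$. The mirrors of $Y'$ are those of $C'$ and those of $Y$ outside $C$. Its faces are the face of $C'$, if there is one, and the faces of $Y$ outside $Z$, composed with the natural map $Y\to Y'$.

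The complex $Y'$ is generating, and
$$\delta(Y')-\delta(Y)=\delta(C')-\delta(C)\le0,\qquad\varepsilon(Y')-\varepsilon(Y)=\varepsilon(C')-\varepsilon(C)\le0.$$
Put the face of $C'$, if any, first, and keep the order of the other faces. Their pivots are not edges of $C$, so they remain pivots. Thus $Y'$ is admissible.

Finally, any map between Schreier graphs of $D_T$ is onto. Since $C$ contains a face, $\varphi$ is onto. As $Z$ is a collision,
$$|VC'|\le|VC|<\sum_{f\in Z}|f|.$$
So the total size has decreased. ∎

**Lemma 5.** *Let $Y$ be clean and admissible, and let $Z$ consist of one face or of two faces of the same type. Then there is an ordering that begins with $Z$ and in which every face has at least two pivots.*

*Proof.* Start the ordering with $Z$. If some face $g\notin Z$ has size at most $4n+2$, put it next. By Lemma 3 there is at most one such $g$. Let $Z'$ be the set of these at most three initial faces.

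By Lemma 3 and cleanness, each face has at least three non-loop edges with each of its two labels. The faces of $Z$ are disjoint. The face $g$ either has the same type as they do and is disjoint from them, or has a label that they lack. So every face of $Z'$ has at least two pivots.

We fill the remaining positions from last to first. Suppose that the set of faces not yet placed in this way is $F\supsetneq Z'$, and let $\Gamma$ be their union. All vertices of $\Gamma$ have degree at least $2$ in $\Gamma$.

**Claim.** *Some $f\in F\setminus Z'$ contains a vertex of degree $2$ in $\Gamma$.*

The two edges of $\Gamma$ at such a vertex are not loops. Any face of $F$ through the vertex uses both of them, so it has the type of $f$ and therefore equals $f$. Hence $f$ has two pivots if it is placed last among $F$. It thus suffices to prove the Claim.

Put $r=|F\setminus Z'|$. Delete from $Y$ one pivot of each face outside $F$, in the order in which these faces were placed. Call the resulting graph $\Theta$. It contains $\Gamma$.

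Each face is still intact when its pivot is deleted. So a deletion can disconnect a component only if the face is flat, and then both pieces contain a mirror. Thus either $\Theta$ is connected, or each of its components contains a mirror. In both cases no component of $\Theta$ is a tree, so passing to a subgraph of $\Theta$ cannot increase the number of edges minus vertices. Therefore
$$|E\Gamma|-|V\Gamma|\le|E\Theta|-|V\Theta|=\delta(Y)-1+|F|\le n+r+1.$$
Writing $d(v)$ for the degree in $\Gamma$, we obtain
$$\sum_{v\in V\Gamma}\bigl(d(v)-2\bigr)\le2(n+r+1). \tag{3}$$

Consider a vertex of degree $d\ge3$. The faces of $F\setminus Z'$ through it have distinct types, each a pair of labels present at that vertex. Their number is therefore at most
$$\binom{\min(n,d)}2\le\frac{n(d-1)}2\le n(d-2).$$
It is also at most $r$, hence at most $\min(n,r)(d-2)$.

If the Claim fails, all vertices of the faces in $F\setminus Z'$ have degree at least $3$. Summing over the vertices and using (3) gives
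$$\sum_{f\in F\setminus Z'}|f|\ \le\ 2\min(n,r)(n+r+1)\ \le\ 2(rn+nr+r)=r(4n+2).$$
This is impossible, since each of these $r$ faces has size greater than $4n+2$. ∎

## 4. Proof of the Theorem

Suppose that $W$ is generated by $k\le n-1$ elements.

**Step 1: an admissible complex exists.** Represent the generators by nonempty words $x_1,\dots,x_k$ in $S$. These words and the kernel of $U\to W$ generate $U$. Since $U$ is finitely generated, it is generated by the $x_i$ and finitely many elements of the form $w(st)^{m_{st}}w^{-1}$.

Take a wedge of $k$ cycles spelling the $x_i$. For each of the finitely many further elements, attach to the base vertex a path spelling $w$, with a cycle spelling $(st)^{m_{st}}$ at its far end. Declare each of these further cycles to be a round face, and declare no mirrors. The resulting complex is generating and triangular, with $\delta=\varepsilon=k$. So it is admissible.

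**Step 2: a minimal choice.** Call an admissible complex *minimal* if its total size is as small as possible. By Lemma 4:

$(\ast)$ *No triangular ordering of a minimal complex begins with a collision.*

Detaching the faces of a minimal complex by Lemma 1 gives a minimal complex in which every ordering is triangular. By $(\ast)$ it is clean. So we may choose a clean minimal complex $Y$ with as few edges as possible.

**Step 3: $Y$ admits no fold.** Suppose that distinct edges $e,e'$ with the same label join a vertex $v$ to vertices $u,u'$. The three vertices need not be distinct. Identify $e$ with $e'$ and $u$ with $u'$. Push the faces and mirrors forward to obtain a generating complex $Y'$ with the same total size.

One edge and at most one vertex are lost, so $b$ does not increase. The number of mirrors drops only if $e$ and $e'$ are both mirrors. In that case $u=u'=v$, and both $b$ and the number of mirrors drop by one. So neither $\delta$ nor $\varepsilon$ increases.

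Since $Y$ is clean, each face contains at most one of $e,e'$. In any ordering given by Lemma 5, each face therefore has a pivot different from $e$ and $e'$, and this edge remains a pivot in $Y'$. Thus *every ordering given by Lemma 5 for $Y$ is triangular for $Y'$.* In particular $Y'$ is admissible (trivially so if there are no faces), and hence minimal.

As $Y'$ has fewer edges than $Y$, it is not clean, so it has a collision $Z$. Apply Lemma 5 to the corresponding faces of $Y$. This gives a triangular ordering of $Y'$ that begins with $Z$, contradicting $(\ast)$.

**Step 4: conclusion.** By Step 3, each vertex of $Y$ meets at most one edge with any given label. Fix a vertex $v$ and $s\in S$, and take a shortest closed walk at $v$ that spells $s$ in $U$. Two consecutive steps with the same label would traverse the same edge twice and could be omitted. So the walk spells a reduced word. By the normal form in the free product $U$, this word is the single letter $s$.

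Hence $v$ carries a loop with each label, and it meets no other edge. Since $Y$ is connected, it consists of one vertex and $n$ loops. It has no faces, because faces of $Y$ are embedded and have at least $7$ vertices. Thus $\delta(Y)=n$, contradicting admissibility.

So $W$ cannot be generated by fewer than $n$ elements. As $S$ generates $W$, we conclude that $\operatorname{rank}W=n$. ∎
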